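\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\alt}{{\mathfrak A}}
\newcommand{\sg}{{\mathfrak S}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\bir}{\operatorname{Bir}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[The Hall--Janko group]{The Hall--Janko group and \\ the birational rigidity of $\p^5$}
\author{Claude}
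\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hall--Janko sporadic simple group $J_2$ acts on $\p^5$. We prove that this action is birationally superrigid, answering a question of Cheltsov, Mangolte and Shramov. As a consequence, $J_2$ is a maximal finite subgroup of the Cremona group of rank 5.
\end{abstract}

\maketitle

Let $X$ be a smooth complex Fano variety and $\Gamma\subset \aut(X)$ a finite group such that $\operatorname{Pic}(X)^\Gamma$ has rank 1. One calls $X$ {\it $\Gamma$-birationally rigid} if, up to $\Gamma$-isomorphism, it is the only $\Gamma$-Mori fiber space in its $\Gamma$-birational class. It is {\it $\Gamma$-birationally superrigid} if every $\Gamma$-birational map from $X$ to a $\Gamma$-Mori fiber space is an isomorphism.

The basic case is $X=\p^n$. The groups that make it rigid are listed in \cite{Sak} for $n=2$ and in \cite{CS19} for $n=3$. Beyond that, \cite{CMS} establishes superrigidity for three groups, acting on $\p^4$, $\p^5$ and $\p^7$. All three come from complex reflection groups.

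Now let $G:=J_2$ be the Hall--Janko simple group, of order 604\,800. Its double cover has a 6-dimensional representation, which gives an embedding $G\subset \PGL_6(\C)$. There are no reflections in $G$. It is asked in \cite[Question~1.8]{CMS} whether $\p^5$ is $G$-birationally rigid. Our main result says that it is.

\begin{thm}\label{main.thm}
Let $M$ be a mobile, $G$-invariant linear system of degree $d>0$ on $\p^5$. Then the pair $\bigl(\p^5,\tfrac6d M\bigr)$ is canonical. Therefore $\p^5$ is $G$-birationally superrigid.
\end{thm}

Here {\it mobile} means that $M$ has no fixed components. The second claim follows from the first by the Noether--Fano inequality, recalled in (\ref{NF.say}).

Non-canonical centers of codimension $\geq 3$ are ruled out by an estimate that holds for all invariant divisors.

\begin{thm}\label{lct.thm}
Let $\Delta$ be an effective, $G$-invariant $\Q$-divisor of degree $\leq 9$ on $\p^5$. Then $(\p^5,\Delta)$ is log canonical.
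\end{thm}

In terms of Tian's invariant, this says that $\alpha_G(\p^5)\geq \frac32$. The earlier bound was $\frac76$, proved in \cite{CS11b}. The invariant of degree 12 shows that $\alpha_G(\p^5)\leq 2$; we do not determine the exact value.

The two theorems together also control the powers of $\p^5$.

\begin{cor}\label{cremona.cor}
For $r\geq 1$ let $G_r:=G\wr \sg_r$ act on $(\p^5)^r$. Then
\begin{enumerate}
\item $(\p^5)^r$ is $G_r$-birationally superrigid, and
\item $G_r$ is a maximal finite subgroup of $\bir\bigl((\p^5)^r\bigr)\cong\bir(\p^{5r})$.
\end{enumerate}
\end{cor}

In both theorems, the difficult case is a $G$-invariant threefold $Z\subset \p^5$ of degree $\leq 35$. We intersect it with a subspace $\Lambda\cong \p^3$ that is pointwise fixed by an involution. The centralizer of the involution acts on $\Lambda$, and its invariant curves of degree $\leq 35$ turn out to be unions of lines, see Proposition~\ref{curves.prop}. None of them can be $Z\cap \Lambda$, by Proposition~\ref{3fold.prop}. Thus $Z\cap\Lambda$ contains a surface, necessarily of degree $\geq 8$. This is excluded by Castelnuovo--Mumford regularity for Theorem~\ref{lct.thm}, and by a computation on the exceptional divisor over $\Lambda$ for Theorem~\ref{main.thm}.

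Comparing the Hilbert polynomial of a minimal log canonical center with the symmetric powers of the representation is the method of Cheltsov and Shramov \cite{CS11a, CS11b, CS13}. Invariant space curves of small degree are studied, for closely related groups, in \cite{CS19}. The passage to products in Corollary~\ref{cremona.cor} follows Pukhlikov \cite{Puk}; see \cite{Che} for the equivariant setting.

\section{Examples of fixed subspaces}

We describe the linear subspaces of $\p^5$ that appear in the proofs. We write $\p(V)$ for the space of lines in $V$. A subvariety is {\it $\Gamma$-irreducible} if it is $\Gamma$-invariant and $\Gamma$ is transitive on its components.

\begin{say}[The group $J_2$]\label{group.say}
Let $\tilde G=2.J_2\subset \Sp(V)$ be the 6-dimensional representation, so $\p^5=\p(V)$. We use the following facts. Item (2) is computed in \cite{CS11b, CS13}, the others are in \cite{Atlas}.
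\begin{enumerate}
\item Every proper subgroup of $G$ has index $\geq 100$.
\item $\sym^kV^*$ is irreducible for $k\leq 5$, and the smallest degree of a $G$-invariant hypersurface is 12.
\item $G$ has two classes of involutions, 2A and 2B. Their lifts to $\tilde G$ have trace $\pm2$ and $0$, respectively. The class 2A has 315 elements, with centralizer $2^{1+4}_-\rtimes \alt_5$.
\item An element of order 5 in $\tilde G$ has irrational trace. The centralizer of its image in $G$ has order 50 or 300.
\end{enumerate}
Here $2^{1+4}_-$ is the extraspecial group of order 32 that has 10 noncentral involutions and 20 elements of order 4.
\end{say}

\begin{exmp}[The subspaces $\Lambda$ and $\ell$]\label{Lambda.exmp}
Fix $\sigma$ in the class 2A. A lift of $\sigma$ is an involution, and its eigenspaces give an orthogonal decomposition $V=V_4\oplus V_2$, where $\dim V_i=i$. Set
$$
\Lambda:=\p(V_4)\qtq{and} \ell:=\p(V_2).
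$$
Since $V_4$ determines $\sigma$, there are 315 distinct translates of $\Lambda$.

Let $K=Q\rtimes \alt_5$ be the centralizer of $\sigma$, where $Q\cong 2^{1+4}_-$, and let $\tilde K\subset \tilde G$ be its preimage. Set $A:=Q/\langle\sigma\rangle\cong (\Z/2)^4$. By (\ref{group.say}.4), an element of order 5 of $K$ acts nontrivially on $A$. Since 2 has order 4 modulo 5, we get the following.
\begin{enumerate}
\item Every element of order 5 of $K$ acts irreducibly on $A$. In particular, it fixes no nonzero vector.
\end{enumerate}

Thus $A$ acts on $\ell$ either faithfully or trivially, and the first is impossible in $\PGL_2$. So the lifts of the elements of $Q$ act on $V_2$ by $\pm 1$. We identify $Q$ with the group of those lifts that are the identity on $V_2$. Then $\sigma$ is $-1$ on $V_4$, hence $V_4$ is the unique faithful, irreducible representation of $Q$. The noncentral elements of $Q$ have trace 0 on $V_4$, and coset representatives of $Q/\langle\sigma\rangle$ form a basis of $\operatorname{End}(V_4)$.

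Let $g\in \tilde K$ have order 5. By (1), its trace on $\operatorname{End}(V_4)$ is 1. Its eigenvalues on $V_4$ come in inverse pairs, so they are the four primitive 5th roots of unity. By (\ref{group.say}.4), $g$ is then not a scalar on $V_2$. Therefore
\begin{enumerate}\setcounter{enumi}{1}
\item $K$ acts on $\ell$ as the icosahedral group $\alt_5$. The orbits have 12, 20, 30 or 60 elements.
\end{enumerate}
\end{exmp}

\begin{exmp}[The 30 special lines]\label{lines.exmp}
The fixed locus of a nonzero $a\in A$ on $\Lambda$ is a pair of skew lines. We call these lines {\it special.} Let $q\in Q$ represent $a$. The elements that anticommute with $q$ interchange the two lines. Those that commute with $q$, other than $\pm1,\pm q$, have trace 0 on both eigenspaces of $q$ in $V_4$. So we get 30 distinct lines, and the stabilizer of each in $A$ acts on it as $(\Z/2)^2$.

The noncentral involutions of $Q$ give 5 vectors in $A$, permuted by $\alt_5$ in the standard way. They span $A$, and the other 10 nonzero vectors are their pairwise sums. Thus $K$ has two orbits on the special lines:
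\begin{enumerate}
\item $L_{10}$, the 10 lines that come from the noncentral involutions of $Q$, and
\item $L_{20}$, the 20 lines that come from the elements of order 4.
\end{enumerate}
We also see that an element of order 3 of $K$ fixes exactly 4 vectors of $A$.

A line $\ell'\subset L_{10}$ is the projectivized $(-1)$-eigenspace of a noncentral involution $\tau\in Q$. The trace of $\tau$ on $V$ is 2, so $\tau$ is in the class 2A. Hence $\ell'$ is a $G$-translate of $\ell$.

The centralizer of $\tau$ in $Q$ is $\langle\tau\rangle\times Q_8$, where $Q_8$ is the quaternion group. An element of order 4 in it acts on $\ell'$ as an involution, whose fixed points lie on $L_{20}$. Applying (\ref{Lambda.exmp}.2) to $\ell'$, we obtain that
\begin{enumerate}\setcounter{enumi}{2}
\item every $G$-invariant subset of $\p^5$ that contains $L_{20}$ contains at least 30 points of $\ell$.
\end{enumerate}
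\end{exmp}

\section{Invariant curves and surfaces in $\p^3$}

In this section we work with the $K$-action on $\Lambda$. Set $W_k:=(\sym^kV_4^*)^Q$. It is zero for odd $k$, and a representation of $\alt_5$ for even $k$. We denote the irreducible representations of $\alt_5$ by their dimensions $\mathbf 1,\mathbf 3,\mathbf 3',\mathbf 4,\mathbf 5$.

\begin{lem}\label{forms.lem}
We have $W_2=0$, $W_4\cong \mathbf 5$ and $W_6\cong \mathbf 4$. Consequently, every $K$-invariant surface in $\Lambda$ has degree $\geq 8$.
\end{lem}

Proof. Let $h_k(g)$ be the coefficient of $t^k$ in $\det(1-tg|V_4)^{-1}$. The trace of $g\in \tilde K$ on $W_k$ is the average of $h_k(gq)$ over $q\in Q$. For $g=1$ and even $k$, this is the coefficient of $t^k$ in
$$
\frac1{16}\Bigl(\frac1{(1-t)^4}+\frac5{(1-t^2)^2}+\frac{10}{(1+t^2)^2}\Bigr).
$$
So $W_2,W_4,W_6$ have dimensions $0,5,4$.

If $g$ has order 5, then, by (\ref{Lambda.exmp}.1), every $gq$ is conjugate to $\pm g$ on $V_4$. Here $\det(1-tg|V_4)^{-1}=(1-t)/(1-t^5)$, so the trace of $g$ on $W_6$ is $-1$. This forces $W_6\cong \mathbf 4$.

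If $g$ has order 3, then $Q$ is the central product of $[Q,g]$ and of the centralizer $C_Q(g)$, both nonabelian of order 8. Accordingly $V_4=U_1\otimes U_2$, and $g$ acts as $g_1\otimes 1$, where the eigenvalues of $g_1$ are the two primitive cube roots of unity. Every $gq$ is conjugate to $\pm g_1\otimes u$ for some $u\in C_Q(g)$. For one quarter of the elements $q$ we get a scalar $u$, and then $h_4(gq)=-4$. Otherwise $u$ has eigenvalues $\pm c$ for some $c$. Then
$$
\det(1-tgq|V_4)^{-1}=(1-c^2t^2)/(1-c^6t^6),
$$
so $h_4(gq)=0$. Thus $g$ has trace $-1$ on $W_4$, which forces $W_4\cong\mathbf 5$.

Finally, $Q$ acts on the equation of a $K$-invariant surface by an $\alt_5$-invariant character of $A$. Such a character is trivial. So the equation spans a copy of $\mathbf 1$ in some $W_k$, and $k\geq 8$. \qed

\begin{say}[The Igusa quartic]\label{igusa.say}
The $A$-action on $\Lambda$ is the classical Heisenberg action. The quartics in $W_4$ define a morphism
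$$
\phi:\Lambda\to \p(W_4^*)\cong \p^4,
$$
which identifies $\Lambda/A$ with an irreducible quartic hypersurface $I$. This is the Igusa, or Castelnuovo--Richmond, quartic; see \cite[Sec.~10.3]{Dol}.

Let $C\subset\Lambda$ be a reduced, $A$-invariant curve that contains no special line. Then $A$ acts freely on a dense open subset of $C$, and the projection formula gives
$$
\deg C=4\deg \phi(C).
\eqno{(\ref{igusa.say}.1)}
$$
By contrast, a special line maps onto a line, with degree 4.
\end{say}

\begin{prop}\label{curves.prop}
Let $C\subset\Lambda$ be a $K$-irreducible curve of degree $\leq 35$. Then
\begin{enumerate}
\item either $C$ is $L_{10}$ or $L_{20}$,
\item or $C$ is a union of 16 lines, permuted simply transitively by $A$.
\end{enumerate}
Any two distinct lines that lie on curves of type (2) are disjoint.
\end{prop}

Proof. Assume that we are not in case (1). Then $C$ contains no special line, and $\bar C:=\phi(C)$ is an $\alt_5$-irreducible curve of degree $\leq 8$ by (\ref{igusa.say}.1). So $\bar C$ is either irreducible, or a union of 5 or 6 lines.

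Suppose that it consists of 5 lines. Each is stabilized by a copy of $\alt_4$. The restriction of $\mathbf 5$ to $\alt_4$ has irreducible summands of dimensions $1,1,3$, so $\alt_4$ has only one invariant line in $\p^4$. It also fixes a vector of $A$ that belongs to $L_{10}$, and the corresponding pair of special lines maps onto an invariant line. Thus $C=L_{10}$, which we excluded.

In the other cases, a component $\bar C_1\subset \bar C$ is stabilized by an element of order 5. The abelian group $A$ is transitive on the components of $C_1:=\phi^{-1}(\bar C_1)$, so they all have the same stabilizer in $A$. By (\ref{Lambda.exmp}.1) this stabilizer is $0$ or $A$. That is, $C_1$ either has 16 components or is irreducible.

If $\bar C$ consists of 6 lines, then $\deg C_1=4$. So $C_1$ is irreducible, of geometric genus $\leq 3$. However, a connected $(\Z/2)^4$-cover of $\p^1$ has at least 5 branch points, hence genus $\geq 5$.

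So $\bar C$ is irreducible. By Lemma~\ref{A5.lem} it is a rational normal quartic, and $\deg C=16$. Suppose that $C$ is irreducible. Its normalization is then an $A$-cover of $\bar C\cong\p^1$, with a nonempty, $\alt_5$-invariant branch locus. The stabilizer of a branch point fixes the generator of the inertia group, so it does not have order 5 by (\ref{Lambda.exmp}.1). Thus there are at least 20 branch points, and the genus is $\geq 65$. This exceeds Castelnuovo's bound 49 for nonplanar curves of degree 16. Hence $C$ has 16 components, giving (2).

For the last claim, let $L\neq L'$ be lines on curves $C,C'$ of type (2); we allow $C=C'$. The stabilizer of $L$ in $K/\langle\sigma\rangle$ is a copy of $\alt_5$, and it acts faithfully on $L\cong \bar C$. If $L\cap L'=\{x\}$, then the $\alt_5$-orbit of $L'$ maps onto the $\alt_5$-orbit of $x$. The former has at most 16 elements, so both have 12. An element of order 5 then stabilizes two different lines of $C'$. It fixes the vector of $A$ that carries one to the other, contradicting (\ref{Lambda.exmp}.1). \qed

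\begin{lem}\label{A5.lem}
An irreducible, $\alt_5$-invariant curve $\bar C\subset I$ of degree $e\leq 8$ is a rational normal quartic.
\end{lem}

Proof. Since $W_4$ is irreducible, $\bar C$ spans $\p^4$, and $\alt_5$ acts faithfully on its normalization $B$. The pull-back of $\OO(1)$ to $B$ is linearized, so it has a nonzero invariant rational section by Hilbert's Theorem~90. Thus $e$ is an integral combination of the sizes of the orbits on $B$.

Castelnuovo's bound gives $g(B)\leq 3$ for $e\leq 7$, and $g(B)\leq 5$ for $e=8$. Finite groups acting faithfully on a genus 1 curve are solvable. So, by the Hurwitz formula, the only possibilities are $g(B)=0,4,5$. In these cases $B\to B/\alt_5\cong\p^1$ has three branch points, with indices $(2,3,5)$, $(2,5,5)$ and $(3,3,5)$, respectively.

If $g(B)=4$, then $e=8$, but the orbit sizes are divisible by 6. If $g(B)=5$, then $e=8$ and $\bar C$ is a canonical curve. The quadrics that contain it form a 3-dimensional subrepresentation of
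$$
\sym^2\mathbf 5\cong \mathbf 1\oplus\mathbf 4\oplus\mathbf 5\oplus\mathbf 5,
$$
and there is none.

So $B\cong\p^1$, $e$ is even, and $W_4$ is a subrepresentation of the binary forms of degree $e$. For $e=4,6,8$, the irreducible summands of this space have dimensions $5$, $3+4$ and $4+5$. It remains to exclude $e=8$.

In the coordinates of \cite{Kle}, the six pairs of opposite vertices of the icosahedron are the zeros of
$$
q_\infty=\sqrt5\,uv\qtq{and} q_j=\epsilon^ju^2+uv-\epsilon^{-j}v^2\quad (j=0,\dots,4),
$$
where $\epsilon$ is a primitive 5th root of unity. These forms are permuted up to sign. There are no icosahedral invariants of degree 8 or 16, so $\sum q_j^4=\sum q_j^8=0$, where the sums run over all six indices. In particular, the $q_j^4$ span the summand $\mathbf 5$ of the binary octics. Let $x_j\in W_4$ be the corresponding linear forms on $\p^4$.

The elements of order $1,2,3,5$ have traces $70,6,-2,0$ on $\sym^4\mathbf 5$. So the space of invariant quartics has dimension 2, with basis $(\sum x_j^2)^2$ and $\sum x_j^4$. The second occurs in the equation of $I$, since $I$ is irreducible. Thus $\bar C\subset I$ implies that $\sum q_j^{16}=0$. But the coefficient of $u^{31}v$ in this sum is 80. \qed

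\section{Invariant threefolds}

\begin{prop}\label{3fold.prop}
Let $Z\subset\p^5$ be an irreducible, $G$-invariant threefold of degree $\leq 35$. Then $Z\cap \Lambda$ contains a $K$-irreducible surface of degree $\geq 8$.
\end{prop}

Proof. Note that $Z\neq\Lambda$, since $V$ is irreducible. By Lemma~\ref{forms.lem}, we only need to show that $\dim (Z\cap\Lambda)=2$.

Otherwise $C:=Z\cap\Lambda$ has pure dimension 1. It is the support of the intersection cycle $Z\cdot\Lambda$, which is effective, $K$-invariant, and has the same degree as $Z$. By the connectedness theorem \cite{FH}, two irreducible subvarieties of $\p^n$ whose dimensions add up to more than $n$ have connected intersection. So $C$ is connected. We go through the list in Proposition~\ref{curves.prop}.

Assume that $L_{10}\subset C$. These 10 lines are translates of $\ell$, so $Z$ has multiplicity $\geq 4$ along each of them by Lemma~\ref{mult.lem}. Their coefficients in $Z\cdot \Lambda$ are then also $\geq 4$, by \cite[Sec.~12.4]{Ful}. Hence $\deg Z\geq 40$, a contradiction. In particular, $\ell\not\subset Z$.

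Assume next that $L_{20}\subset C$. There is no room left for a curve of degree 16, so $Z\cdot\Lambda=L_{20}$ and $\deg Z=20$. Then $Z$ is set-theoretically an intersection of hypersurfaces of degree $\leq 20$. It contains 30 points of $\ell$ by (\ref{lines.exmp}.3), hence $\ell\subset Z$. This is again a contradiction.

Thus $C$ is a union of curves of type (\ref{curves.prop}.2). So it consists of at least 16 disjoint lines, and is not connected. \qed

\begin{lem}\label{mult.lem}
If a $K$-invariant threefold $Z\subset \p^5$ contains $\ell$, then $\mult_\ell Z\geq 4$.
\end{lem}

Proof. The exceptional divisor of the blow-up of $\ell$ is $\ell\times\Lambda$, with the diagonal $K$-action. The birational transform of $Z$ cuts out on it an effective, $K$-invariant 2-cycle $T$. For general $t\in \ell$, the fiber $T_t\subset\Lambda$ is a 1-cycle of degree $\mult_\ell Z$. It is $A$-invariant, since $A$ acts trivially on $\ell$.

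If $T_t$ contains no special line, then its degree is divisible by 4 by (\ref{igusa.say}.1). Otherwise $\ell\times L$ is a component of $T$ for some special line $L$. The same then holds for all $K$-translates of $L$, so $\deg T_t\geq 10$. \qed

\section{Log canonical centers}

For singularities of pairs we follow \cite{KM}.

\begin{say}[Minimal centers]\label{lc.say}
Let $\Delta$ be an effective $\Q$-divisor of degree $\mu$ on $\p^n$ such that $(\p^n,\Delta)$ is log canonical. Let $Z$ be a union of minimal log canonical centers, with reduced structure, and $H$ the hyperplane class. We need the following results.
\begin{enumerate}
\item The components of $Z$ are normal and pairwise disjoint \cite{Kaw97}.
\item $H^i\bigl(\p^n,{\mathcal I}_Z(k)\bigr)=0$ for $i>0$ and $k>\mu-n-1$ \cite{Amb, Fuj}.
\item For every rational $\eta>0$ there is an effective $\Q$-divisor $\Delta_Z$ on $Z$ such that $K_Z+\Delta_Z\sim_{\Q}(\mu-n-1+\eta)H|_Z$ \cite{Kaw98}.
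\end{enumerate}
\end{say}

\begin{say}[Proof of Theorem~\ref{lct.thm}]\label{lct.pf}
Assume the contrary. After scaling $\Delta$ down, the pair is log canonical but not klt, and $\mu:=\deg\Delta<9$. Let $Z$ be the $G$-orbit of a minimal log canonical center. Set $s:=\dim Z$ and $h:=\deg Z$. If $s=4$, then $h\leq\mu$, which is impossible by (\ref{group.say}.2). So $s\leq 3$.

The quintics that vanish on $Z$ form a proper subrepresentation of $\sym^5V^*$. So $Z$ lies on no hypersurface of degree $\leq 5$, again by (\ref{group.say}.2). On the other hand, (\ref{lc.say}.2) applies for $k\geq 3$. Thus the Hilbert polynomial $P(k):=\chi\bigl(\OO_Z(k)\bigr)$ equals $\binom{k+5}{5}$ for $k=3,4,5$. These values are $56,126,252$, hence
$$
P(4)-P(3)=70\qtq{and} P(5)-2P(4)+P(3)=56.
\eqno{(\ref{lct.pf}.1)}
$$
In particular $s\geq 2$. Set $\kappa:=(K_Z\cdot H^{s-1})$. Since $Z$ is normal, Riemann--Roch and (\ref{lc.say}.3) give that
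$$
P(k)=\frac{h}{s!}k^s-\frac{\kappa}{2(s-1)!}k^{s-1}+\cdots\qtq{and} \kappa<3h.
\eqno{(\ref{lct.pf}.2)}
$$

If $s=2$, then (\ref{lct.pf}.1) reads $7h-\kappa=140$ and $h=56$. So $\kappa=252>3h$, a contradiction.

If $s=3$, then $Z$ is irreducible, since any two threefolds in $\p^5$ meet. The second equation in (\ref{lct.pf}.1) gives
$$
56=4h-\tfrac12\kappa>\tfrac52h,
$$
so $h\leq 22$. By Proposition~\ref{3fold.prop}, $Z\cap\Lambda$ contains a surface of degree $\geq 8$. Therefore every form of degree 7 that vanishes on $Z$ also vanishes on $\Lambda$.

Finally, $H^i\bigl(\p^5,{\mathcal I}_Z(7-i)\bigr)=0$ for every $i>0$. For $i\leq 4$ this is (\ref{lc.say}.2), and for $i=5$ it holds because $\dim Z=3$. That is, ${\mathcal I}_Z$ is 7-regular, so $Z$ is cut out by forms of degree 7. Thus $\Lambda\subset Z$, hence $\Lambda=Z$. This is impossible, since $V$ is irreducible. \qed
\end{say}

Theorem~\ref{lct.thm} also applies to a $G$-invariant linear system $M$ of degree $d$. Indeed, the $G$-average of a member of $M$ vanishes along every divisor $E$ over $\p^5$ to order at least $\ord_EM$. So $\bigl(\p^5,\frac9dM\bigr)$ is log canonical.

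\section{Mobile linear systems}

\begin{say}[Noether--Fano inequality]\label{NF.say}
Let $X$ be a smooth Fano variety and $\Gamma\subset\aut(X)$ a finite group such that $\operatorname{Pic}(X)^\Gamma$ has rank 1. Assume that $(X,\lambda M)$ is canonical whenever $M$ is a mobile, $\Gamma$-invariant linear system and $K_X+\lambda M\sim_{\Q}0$. Then $X$ is $\Gamma$-birationally superrigid; see \cite[Chap.~3]{CS16}.
\end{say}

For a non-canonical center we have no bound on the degrees of the equations. As a substitute, we show that a surface in $Z\cap\Lambda$ forces a large multiplicity along all of $\Lambda$.

\begin{lem}\label{excess.lem}
Let $D$ be an effective, $G$-invariant $\Q$-divisor of degree 6 on $\p^5$, and $Z$ an irreducible, $G$-invariant threefold. Assume that $\mult_ZD>1$ and $\dim(Z\cap\Lambda)=2$. Then $\mult_\Lambda D>\frac{24}{73}$.
\end{lem}

Proof. Set $m:=\mult_\Lambda D$ and blow up $\Lambda$. The exceptional divisor is $E=\Lambda\times\ell$, with the diagonal $K$-action. Let $\tilde D$ and $\tilde Z$ be the birational transforms of $D$ and $Z$. Then $\tilde D|_E$ is an effective, $K$-invariant $\Q$-divisor of bidegree $(6-m,m)$.

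Let $S\subset Z\cap\Lambda$ be a $K$-irreducible surface; its degree is $\geq 8$ by Lemma~\ref{forms.lem}. Write
$$
\tilde D|_E=a\,(S\times\ell)+D_1,
$$
where $D_1$ is effective and contains no component of $S\times \ell$. Choose a smooth point $x\in S$ such that $\{x\}\times\ell$ is not contained in the support of $D_1$. Since $x\in Z$, there is a point $y=(x,t)\in \tilde Z\cap E$. Then
$$
1<\mult_y\tilde D\leq \mult_y\bigl(\tilde D|_E\bigr)=a+\mult_yD_1.
\eqno{(\ref{excess.lem}.1)}
$$
We estimate the last term using both factors of $E$. Intersecting $D_1$ with $\{x\}\times\ell$ gives $\mult_yD_1\leq m$, so
$$
a>1-m.
\eqno{(\ref{excess.lem}.2)}
$$
Next let $c$ be the coefficient of $\Lambda\times\{t\}$ in $D_1$. The orbit of $t$ has at least 12 elements by (\ref{Lambda.exmp}.2), so $c\leq m/12$. Intersecting $D_1-c\,(\Lambda\times\{t\})$ with a general line in $\Lambda\times\{t\}$ through $y$, we get that
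$$
\mult_yD_1\leq c+(6-m-a\deg S)\leq 6-\tfrac{11}{12}m-8a.
$$
With (\ref{excess.lem}.1), this gives $7a+\frac{11}{12}m<5$. Substituting (\ref{excess.lem}.2) yields $\frac{73}{12}m>2$. \qed

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.pf}
Assume that $\bigl(\p^5,\frac6dM\bigr)$ is not canonical. Then there is an exceptional divisor $E$ over $\p^5$ such that
$$
\tfrac6d\ord_EM>a(E),
$$
where $a(E)$ is the discrepancy of $E$ with respect to $\p^5$. Let $Z$ be its center. Recall that $a(E)\geq \operatorname{codim}Z-1$.

If $\operatorname{codim}Z\geq 3$, then $a(E)\geq 2$, hence
$$
\tfrac9d\ord_EM>\tfrac32a(E)\geq a(E)+1.
$$
So $\bigl(\p^5,\frac9dM\bigr)$ is not log canonical, contradicting Theorem~\ref{lct.thm}.

Thus $Z$ is a threefold. Set
$$
m_Z:=\tfrac6d\mult_ZM\qtq{and} m:=\tfrac6d\mult_\Lambda M.
$$
On a smooth variety, a pair is canonical at the points where its multiplicity is $\leq 1$. So $m_Z>1$.

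Let $M_1,M_2\in M$ be general members. Then $\frac{36}{d^2}M_1\cdot M_2$ is an effective cycle of degree 36, and every translate of $Z$ has coefficient $\geq m_Z^2>1$ in it. So the $G$-orbit of $Z$ has degree $\leq 35$, and $Z$ is $G$-invariant by (\ref{group.say}.1). It is not a linear subspace, since $V$ is irreducible. The same cycle contains each of the 315 translates of $\Lambda$ with coefficient $\geq m^2$. Therefore
$$
36\geq m_Z^2\deg Z+315\,m^2>2+315\,m^2.
\eqno{(\ref{main.pf}.1)}
$$

By Proposition~\ref{3fold.prop}, $\dim (Z\cap\Lambda)=2$. Let $D$ be the $G$-average of $\frac6dM_1$. Since $M_1$ is general, $\mult_ZD=m_Z$ and $\mult_\Lambda D=m$. So Lemma~\ref{excess.lem} gives
$$
315\,m^2>315\cdot\Bigl(\frac{24}{73}\Bigr)^2=\frac{181440}{5329}>34.
$$
This contradicts (\ref{main.pf}.1). Hence $\bigl(\p^5,\frac6dM\bigr)$ is canonical, and superrigidity follows from (\ref{NF.say}). \qed
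\end{say}

\section{Finite subgroups of Cremona groups}

Set $X_r:=(\p^5)^r$. The next argument is Pukhlikov's \cite{Puk}.

\begin{lem}\label{product.lem}
Let $M$ be a mobile, $G^r$-invariant linear system on $X_r$ such that $K_{X_r}+\lambda M\sim_\Q0$. Then $(X_r,\lambda M)$ is canonical.
\end{lem}

Proof. We use induction on $r$, starting with Theorem~\ref{main.thm}. Write $X_r=\p^5\times B$ where $B=X_{r-1}$, and let $E$ be a divisor over $X_r$. If $E$ dominates $B$, then its discrepancy can be computed on a general fiber $\p^5\times\{b\}$. The restriction of $M$ to this fiber is mobile and $G$-invariant, so Theorem~\ref{main.thm} applies.

Otherwise $E$ dominates a prime divisor $F$ on a smooth birational model $B'\to B$. Write the pull-back of $M$ to $\p^5\times B'$ as $\nu(\p^5\times F)+M'$, where $\p^5\times F$ is not a fixed component of $M'$. For general $x\in\p^5$, the restriction of $M$ to $\{x\}\times B$ is mobile, $G^{r-1}$-invariant, and has order $\nu$ along $F$. By induction, $\lambda\nu$ is at most the discrepancy of $F$ over $B$. Thus, over the generic point of $F$, the crepant pull-back of $(X_r,\lambda M)$ has boundary $\leq \lambda M'$.

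For general $b\in F$, the restriction of $\lambda M'$ to $\p^5\times\{b\}$ is $G$-invariant of degree 6, hence log canonical by Theorem~\ref{lct.thm}. By inversion of adjunction, the pair $\bigl(\p^5\times B',\p^5\times F+\lambda M'\bigr)$ is log canonical over the generic point of $F$. So the discrepancy of $E$ with respect to $(X_r,\lambda M)$ is at least $\ord_E(\p^5\times F)-1\geq 0$. \qed

\begin{say}[Proof of Corollary~\ref{cremona.cor}]\label{cremona.pf}
The $G_r$-invariant Picard group of $X_r$ has rank 1, so (1) follows from Lemma~\ref{product.lem} and (\ref{NF.say}).

For (2), let $\Gamma\subset\bir(X_r)$ be a finite group that contains $G_r$. Regularizing the action and running the equivariant minimal model program \cite{BCHM}, we get a $\Gamma$-Mori fiber space $Y\to B$ and an equivariant birational map $\psi:Y\dashrightarrow X_r$. If $\dim B>0$, then the $G_r$-equivariant program over $B$, applied to a resolution of $Y$, ends with a $G_r$-Mori fiber space with positive dimensional base. This contradicts (1). So $Y$ is a Fano variety with terminal singularities.

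We check that $\psi$ is an isomorphism. Let $W$ be a common resolution of $Y$ and $X_r$. Choose $k$ such that $|-kK_Y|$ is very ample, let $M_W$ and $M$ be its transforms on $W$ and $X_r$, and define $\lambda$ by $K_{X_r}+\lambda M\sim_\Q0$. Then
$$
K_W+\lambda M_W\sim_\Q E_X\qtq{and} K_W+\tfrac1kM_W\sim_\Q E_Y.
$$
Here $E_X$ is exceptional over $X_r$, and effective by Lemma~\ref{product.lem}. Also, $E_Y$ is effective, and its components are exactly the divisors that are exceptional over $Y$. Pushing the first relation to $Y$ and the second to $X_r$ shows that $\lambda=1/k$. Then $E_X=E_Y$ by the negativity lemma \cite[3.39]{KM}. So $\psi^{-1}$ contracts no divisors.

Let $F\subset Y$ be the sum of the divisors contracted by $\psi$. For $j$ large and divisible, $|-jK_Y-F|$ is mobile and $G_r$-invariant, and its transform on $X_r$ is contained in $|-jK_{X_r}|$. Let $N_W$ be its transform on $W$. By Lemma~\ref{product.lem}, $K_W+\frac1jN_W$ is $\Q$-linearly equivalent to an effective divisor. Its push-forward to $Y$ has class $-\frac1jF$, hence $F=0$. Thus $\psi$ is an isomorphism in codimension 1 between Fano varieties, and so an isomorphism.

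We conclude that $\Gamma\subset\aut(X_r)=\PGL_6(\C)\wr\sg_r$. In the classification of finite, primitive subgroups of $\PGL_6(\C)$ \cite{Lin}, the only group whose order is divisible by $|G|$ is $G$ itself. So each of the $r$ projections of $\Gamma\cap\PGL_6(\C)^r$ equals $G$, and $\Gamma=G_r$. \qed
\end{say}

\end{document}
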